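\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}_0}
\newcommand{\wh}{\widehat}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Sharp conditions for Marcinkiewicz multipliers]{Sharp Lorentz--Sobolev conditions for Marcinkiewicz multipliers on Lebesgue and Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

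\begin{abstract}
We prove the conjecture of Grafakos, Masty\l o, and Slav\'ikov\'a \cite{GMS} on the optimal Lorentz space in the Marcinkiewicz multiplier theorem. Suppose that $0<s_1\le\dots\le s_n<1$, that exactly $d$ of $s_2,\dots,s_n$ equal $s_1$, and that $|1/p-1/2|<s_1$. A multiplier is then bounded on $L^p$ if the mixed derivatives of order $(s_1,\dots,s_n)$ of its dyadic pieces lie uniformly in the Lorentz space with fundamental function $t^{s_1}\log^{(1-s_1)d}(e+1/t)$. Our theorem holds on any product $\rr^{n_1}\times\dots\times\rr^{n_k}$. We also determine exactly which powers of the logarithm give boundedness on the product Hardy spaces $H^p$, $0<p\le1$. There the threshold is different, and the critical power itself is excluded.
\end{abstract}

\maketitle

\section{Introduction}

We work on $\rn=\rr^{n_1}\times\dots\times\rr^{n_k}$, $k\ge2$, and write its points as $x=(x_1,\dots,x_k)$. The Fourier transform is normalized by $\wh f(\xi):=\int f(x)e^{-2\pi ix\cdot\xi}dx$, and $f^\vee$ is its inverse. A bounded function $\sigma$ determines the operator
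\[
T_\sigma f:=(\sigma\wh f\,)^\vee .
\]
When every $n_i$ equals $1$, the theorem of Marcinkiewicz \cite{Ma} implies that $T_\sigma$ is bounded on $L^p(\rn)$, $1<p<\infty$, if
\[
|\partial^\alpha\sigma(\xi)|\lesssim|\xi_1|^{-\alpha_1}\cdots|\xi_n|^{-\alpha_n},\qquad\alpha\in\{0,1\}^n .
\]
Its fractional versions are stated in terms of dyadic pieces. Fix Schwartz functions $\psi_i$ on $\rr^{n_i}$ such that $\wh{\psi_i}$ is supported in $\{1/2\le|\xi_i|\le2\}$ and $\sum_{l\in\zz}\wh{\psi_i}(2^{-l}\xi_i)=1$ for $\xi_i\ne0$. Let $\Psi:=\psi_1\otimes\dots\otimes\psi_k$. For $j\in\zz^k$ and $s\in(0,\infty)^k$ put
\begin{gather*}
2^j\xi:=(2^{j_1}\xi_1,\dots,2^{j_k}\xi_k),\qquad [j]:=n_1j_1+\dots+n_kj_k,\\
\sigma_j:=\sigma(2^j\cdot)\wh\Psi,\qquad \Gamma_s:=(I-\Delta_1)^{s_1/2}\cdots(I-\Delta_k)^{s_k/2},
\end{gather*}
where $\Delta_i$ is the Laplacian of $\rr^{n_i}$. Conditions of the form
\begin{equation}\label{classical}
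\sup_{j\in\zz^k}\Vert\Gamma_s\sigma_j\Vert_{L^r(\rn)}<\infty
\end{equation}
go back to Carbery \cite{Ca} and Carbery and Seeger \cite{CS}. For $n_i=1$ and $s_1\le\dots\le s_n<1$, Grafakos and Slav\'ikov\'a \cite{GS2} showed that \eqref{classical} gives $L^p$ boundedness if $r>1/s_1$ and $|1/p-1/2|<s_1$. For product Hardy spaces with two factors, Chen and Lu \cite{CL} proved that \eqref{classical} suffices if $r=2$ and $s_i>n_i(1/p-1/2)$; see also \cite{CS}. In one parameter the limiting value of $r$ was reached by passing to Lorentz spaces. This was done by Grafakos and Slav\'ikov\'a \cite{GS1} for $L^p$, and Grafakos and Park \cite{GP} developed the idea for Hardy spaces. Grafakos \cite{Gr} obtained the corresponding Marcinkiewicz theorem, with $L^{1/s_1,1}$, for distinct $s_i$. When the smallest index is repeated, $L^{1/s_1,1}$ is too large \cite{GMS} and a logarithm is needed.

Let $g^*$ be the decreasing rearrangement of $g$. For $0<\kappa<1$, $\beta\in\rr$, and $0<q\le\infty$ we set
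\[
\Vert g\Vert_{\Lambda^q_{\kappa,\beta}}:=\Big(\int_0^\infty\big(t^\kappa\log^\beta(e+1/t)\,g^*(t)\big)^q\frac{dt}t\Big)^{1/q},
\]
with a supremum if $q=\infty$. Thus $\Lambda^q_{\kappa,0}=L^{1/\kappa,q}$, and the space shrinks as $\beta$ grows.

\begin{theoremA}[\cite{GMS}]
Let $n_1=\dots=n_k=1$, $0<s_1\le\dots\le s_n<1$, $1<p<\infty$, and $|1/p-1/2|<s_1$. Let $d$ be the number of indices $i\ge2$ with $s_i=s_1$. If $\beta=d$, or if $s_1\le1/2$ and $\beta>(1-s_1)d$, then
\[
\Vert T_\sigma f\Vert_{L^p(\rn)}\lesssim\sup_{j\in\zz^n}\Vert\Gamma_s\sigma_j\Vert_{\Lambda^1_{s_1,\beta}}\Vert f\Vert_{L^p(\rn)}.
\]
\end{theoremA}

Grafakos, Masty\l o, and Slav\'ikov\'a conjectured that $\beta=(1-s_1)d$ is always admissible \cite[Conjecture 1.2]{GMS}. They proved that this exponent gives, locally, the largest rearrangement invariant space $X$ for which $\Gamma_s\sigma\in X$ forces $\sigma$ to be bounded.

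In this paper we prove their conjecture for factors of any dimension, and we solve the corresponding problem for Hardy spaces. Let $\Psi_j:=2^{[j]}\Psi(2^j\cdot)$. The quasi-norm of the product Hardy space is
\[
\Vert f\Vert_{H^p}:=\Big\Vert\Big(\sum_{j\in\zz^k}|\Psi_j*f|^2\Big)^{1/2}\Big\Vert_{L^p(\rn)},
\]
and it is equivalent to $\Vert f\Vert_{L^p}$ if $1<p<\infty$. Estimates are stated for the dense class $\mathscr S_0$ of Schwartz functions whose Fourier transforms have compact support disjoint from $\bigcup_i\{\xi_i=0\}$. For $0<p<\infty$ we fix the indices
\begin{gather*}
\kappa_i:=\frac{s_i}{n_i}-\Big(\frac1{\min(1,p)}-1\Big),\qquad\kappa:=\min_i\kappa_i,\\
\mathcal I:=\{i:\kappa_i=\kappa\},\qquad d:=\#\mathcal I-1,
\end{gather*}
and we always assume that
\begin{equation}\label{conditions}
s_i/n_i>|1/p-1/2|\quad\text{for all } i,\qquad\text{and}\qquad\kappa<1 .
\end{equation}
In particular $\kappa>1/2$ if $p\le1$. The first requirement in \eqref{conditions} is needed already in one parameter \cite{Sl}. We abbreviate
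\[
\cN^q_\beta(\sigma):=\sup_{j\in\zz^k}\Vert\Gamma_s\sigma_j\Vert_{\Lambda^q_{\kappa,\beta}}.
\]
Our first theorem is the conjecture of \cite{GMS} when all $n_i$ equal $1$.

\begin{theorem}\label{mainLp}
Let $1<p<\infty$ and assume \eqref{conditions}. There is a constant $C$ such that, for all bounded $\sigma$ and all $f\in\mathscr S_0$,
\[
\Vert T_\sigma f\Vert_{L^p(\rn)}\le C\,\cN^1_{(1-\kappa)d}(\sigma)\,\Vert f\Vert_{L^p(\rn)}.
\]
\end{theorem}

For $0<p\le1$ the power of the logarithm is governed by the integer
\[
\nu:=\begin{cases}k-1,&\text{if } p<1\text{ and } d+1=k,\\ d+1,&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{mainHp}
Let $0<p\le1$, assume \eqref{conditions}, and let $\beta>\nu(1/p-1/2)$. There is a constant $C$ such that, for all bounded $\sigma$ and all $f\in\mathscr S_0$,
\[
\Vert T_\sigma f\Vert_{H^p}\le C\,\cN^p_\beta(\sigma)\,\Vert f\Vert_{H^p}.
\]
\end{theorem}

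Since $\sigma_j$ has a fixed compact support, the $L^2$ condition of \cite{CL} implies the hypothesis of Theorem \ref{mainHp} for every $\beta$. Both theorems are optimal, in the following sense.

\begin{theorem}\label{mainnegative}
Assume \eqref{conditions} and let $0<q\le\infty$.
\begin{enumerate}
\item Let $1<p<\infty$. If $\beta<(1-\kappa)d$, or if $\beta=(1-\kappa)d$ and $q>1$, then no inequality $\Vert T_\sigma\Vert_{L^p\to L^p}\le C\cN^q_\beta(\sigma)$ holds for all bounded $\sigma$.
\item Let $0<p\le1$ and $\beta\le\nu(1/p-1/2)$. Then there is a bounded $\sigma$ with $\cN^q_\beta(\sigma)<\infty$ such that $T_\sigma$ is unbounded on $H^p$.
\end{enumerate}
\end{theorem}

The idea we take from \cite{GP} is to place the derivative in the Lorentz space with the critical exponent $1/\kappa$ and second index $\min(1,p)$, and to reach that space by real interpolation. The second index then pays for the sum over the spatial scales of the kernel. A remark in \cite{GP}, credited there to Seeger, expresses this through Besov spaces and the embeddings of \cite{ST}. In several parameters many spatial scales have the same volume, and Proposition \ref{embedding} computes the exact price of this multiplicity. We then estimate the operator directly, for all $p$. This avoids the complex interpolation in the smoothness index on which \cite{GS1,GP} rely. For Hardy spaces we also need two covering lemmas for dyadic rectangles.

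\begin{remark}
For $p\ge1$ our proofs work when $k=1$ as well. For $p>1$ they recover the theorem of \cite{GS1}. For $p=1$ they give the condition $\beta>1/2$, which agrees with the $\ell^2$ condition on weights found by Baernstein and Sawyer \cite{BS}. In particular, the example in Subsection \ref{exHp} shows that the case $p=1$ of \cite[Theorem 1.1]{GP}, which corresponds to $\beta=0$, does not hold as stated. The inequality in \cite[Lemma 2.4]{GP} fails when the second Lorentz index is smaller than the sequence exponent, as one sees from the functions $2^{-l/p}\one_{E_l}$ with disjoint sets $E_l$ of measure $2^l$. We use the method of \cite{GP}, but none of its statements.
\end{remark}

Section \ref{prelim} contains the kernel estimates and the covering lemmas. Theorems \ref{mainLp}, \ref{mainHp}, and \ref{mainnegative} are proved in Sections \ref{proofLp}, \ref{proofHp}, and \ref{proofneg}, respectively.

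\section{Preliminaries}\label{prelim}

Below, $j$ ranges over $\zz^k$ and $\ell$ over $\nn^k$, where $\nn=\{0,1,2,\dots\}$. A rectangle is a product $R=R_1\times\dots\times R_k$ of cubes $R_i\subset\rr^{n_i}$. The family $\cD_j$ consists of the rectangles in which $R_i$ is dyadic with side length $2^{-j_i}$. Let $\cM$ be the maximal operator over all rectangles, and let $\cM_qf:=(\cM|f|^q)^{1/q}$. Iterating the one-parameter inequalities of Hardy--Littlewood and Fefferman--Stein \cite{FS} gives
\begin{align}
\Vert\cM f\Vert_{L^q}&\lesssim(q-1)^{-k}\Vert f\Vert_{L^q},&&1<q\le2,\label{strongmax}\\
\Vert\{\cM_qf_j\}_j\Vert_{L^p(\ell^2)}&\lesssim\Vert\{f_j\}_j\Vert_{L^p(\ell^2)},&&0<q<\min(p,2),\ p<\infty.\label{FS}
\end{align}
Put $\Theta_j:=\sum_{|j'-j|_\infty\le1}\Psi_{j'}$, so that $\wh{\Theta_j}=1$ on the support of $\wh{\Psi_j}$. After a dilation, Peetre's maximal inequality \cite[Theorem 1.3.1]{Tr} states that for every $q>0$
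\begin{equation}\label{peetre}
\sup_R|\Theta_j*f|\lesssim\cM_q(\Theta_j*f)(x),\qquad x\in R\in\cD_j .
\end{equation}

The first lemma is a form of Jawerth's embedding \cite{Ja}; see \cite{HV} for spaces of mixed smoothness. We give the short proof.

\begin{lemma}\label{jawerth}
Let $\theta_{i,l}$, $l\in\nn$, be functions on $\rr^{n_i}$ with
\begin{equation}\label{theta}
\Vert\theta_{i,l}\Vert_{L^1}\lesssim1,\qquad\Vert\theta_{i,l}\Vert_{L^\infty}\lesssim2^{n_il},
\end{equation}
and let $\theta_\ell:=\theta_{1,\ell_1}\otimes\dots\otimes\theta_{k,\ell_k}$. For $1<\rho<r\le\infty$ we have
\begin{equation}\label{jaw1}
\sum_\ell\big(2^{-[\ell](1/\rho-1/r)}\Vert\theta_\ell*g\Vert_{L^r}\big)^\rho\lesssim\Vert g\Vert_{L^\rho}^\rho .
\end{equation}
Moreover, for $1<\rho<\infty$,
\begin{equation}\label{jaw2}
\Big\Vert\sum_\ell c_\ell2^{-[\ell]/\rho'}\theta_\ell\Big\Vert_{L^\rho}\lesssim\Big(\sum_\ell|c_\ell|^\rho\Big)^{1/\rho}.
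\end{equation}
\end{lemma}

\begin{proof}
Consider first a single factor $\rn$, and let $Sg(l):=2^{nl/r}\Vert\theta_l*g\Vert_{L^r}$. Young's inequality gives $Sg(l)\lesssim2^{nl/\rho}\Vert g\Vert_{L^\rho}$ for all $1\le\rho<r$. Hence the sublinear operator $S$ is of weak type $(\rho,\rho)$ if the point $l\in\nn$ is given mass $2^{-nl}$. The Marcinkiewicz interpolation theorem yields the strong type for $1<\rho<r$, which is \eqref{jaw1}.

For several factors write $\ell=(\ell_1,\ell')$ and $G_{\ell'}(x_1):=\Vert\theta_{\ell'}*g(x_1,\cdot)\Vert_{L^r}$. By Minkowski's inequality,
\[
\Vert\theta_\ell*g\Vert_{L^r(\rn)}\le\big\Vert|\theta_{1,\ell_1}|*G_{\ell'}\big\Vert_{L^r(\rr^{n_1})}.
\]
We sum in $\ell_1$ by the case of one factor. We then sum in $\ell'$, for each fixed $x_1$, by induction on $k$. Finally, \eqref{jaw2} follows by duality from \eqref{jaw1} with $\rho'$ in place of $\rho$ and $r=\infty$.
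\end{proof}

Choose smooth functions $\chi_i$ on $\rr^{n_i}$ that equal $1$ for $|x_i|\le1$ and vanish for $|x_i|\ge2$. Let $\chi_{i,0}:=\chi_i$, and let $\chi_{i,l}:=\chi_i(2^{-l}\cdot)-\chi_i(2^{1-l}\cdot)$ for $l\ge1$. Define
\[
K_{j,\ell}(x):=\sigma_j^\vee(x)\prod_i\chi_{i,\ell_i}(x_i),\qquad K^j:=2^{[j]}\sigma_j^\vee(2^j\cdot).
\]
Then $\sigma_j^\vee=\sum_\ell K_{j,\ell}$, each $K_{j,\ell}$ is supported where $|x_i|\le2^{\ell_i+1}$ for all $i$, and
\begin{equation}\label{piece}
\Psi_j*T_\sigma f=K^j*(\Theta_j*f).
\end{equation}
We also set $\delta(\ell):=\sum_{i\notin\mathcal I}n_i(\kappa_i-\kappa)\ell_i\ge0$.

\begin{proposition}\label{embedding}
Assume \eqref{conditions}. The following estimates are uniform in $j$.
\begin{enumerate}
\item If $p>1$ and $r>1/\kappa$, then
\[
\sum_\ell2^{[\ell]/r}\big\Vert\wh{K_{j,\ell}}\big\Vert_{L^r}\lesssim\cN^1_{(1-\kappa)d}(\sigma).
\]
\item If $p\le1$ and $\beta\ge0$, then
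\[
\sum_{m=0}^\infty\Big((1+m)^{2\beta}\sum_{[\ell]=m}2^{2\delta(\ell)}2^{[\ell](2/p-1)}\Vert K_{j,\ell}\Vert_{L^2}^2\Big)^{p/2}\lesssim\cN^p_\beta(\sigma)^p .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u:=\min(1,p)$ and $g:=\Gamma_s\sigma_j$. In the second case take $r=2$, so that $1/r<\kappa$ in both cases. The functions
\[
\theta_{i,l}:=2^{s_il}\big(\chi_{i,l}\,(1+4\pi^2|\cdot|^2)^{-s_i/2}\big)^{\wedge}
\]
are $L^1$-normalized dilates, by $2^l$, of a bounded family of Schwartz functions, so they satisfy \eqref{theta}. Also $\wh{K_{j,\ell}}=2^{-s\cdot\ell}\theta_\ell*g$ and $s\cdot\ell=[\ell](\kappa+1/u-1)+\delta(\ell)$. Therefore
\[
2^{[\ell](1/u-1+1/r)}\big\Vert\wh{K_{j,\ell}}\big\Vert_{L^r}=a_\ell(g),\qquad a_\ell(g):=2^{[\ell](1/r-\kappa)-\delta(\ell)}\Vert\theta_\ell*g\Vert_{L^r}.
\]

For $z\in\zz$ let $g_z$ be the restriction of $g$ to $\{g^*(2^{-z})<|g|\le g^*(2^{-z-1})\}$, a set of measure at most $2^{-z}$. Put $A_z:=2^{-z\kappa}g^*(2^{-z-1})$ and $z_+:=\max(z,0)$. Then $a_\ell(g)\le\sum_za_\ell(g_z)$, and
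\begin{equation}\label{levels}
\Vert g_z\Vert_{L^\rho}\le A_z2^{-z(1/\rho-\kappa)},\qquad\sum_z\big((1+z_+)^\beta A_z\big)^u\lesssim\Vert g\Vert_{\Lambda^u_{\kappa,\beta}}^u .
\end{equation}
Choose $\eta>0$ with $1/r<\kappa-\eta$ and $\kappa+\eta<1$. For both exponents given by $1/\rho=\kappa\pm\eta$, \eqref{jaw1} and \eqref{levels} yield
\begin{equation}\label{onelevel}
\Big(\sum_{[\ell]=m}\big(2^{\delta(\ell)}a_\ell(g_z)\big)^\rho\Big)^{1/\rho}\lesssim A_z2^{(m-z)(1/\rho-\kappa)}.
\end{equation}

We prove the first assertion. Once the $\ell_i$ with $i\notin\mathcal I$ are fixed, the equation $[\ell]=m$ has at most $(1+m)^d$ solutions. Hence $\sum_{[\ell]=m}2^{-\rho'\delta(\ell)}\lesssim(1+m)^d$. Write $m^\flat:=m-d\log_2(1+m)$. H\"older's inequality and \eqref{onelevel} give
\begin{align*}
\sum_{[\ell]=m}a_\ell(g_z)&\lesssim A_z(1+m)^{d(1-1/\rho)}2^{(m-z)(1/\rho-\kappa)}\\
&=A_z(1+m)^{d(1-\kappa)}2^{(m^\flat-z)(1/\rho-\kappa)}.
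\end{align*}
With the better of the two values of $\rho$, the last factor is $2^{-\eta|m^\flat-z|}$. An interval of length one contains $O(1)$ of the numbers $m^\flat$, and $1+m\lesssim(1+z_+)(1+|m^\flat-z|)$. Summing in $m$, we obtain
\[
\sum_\ell a_\ell(g_z)\lesssim(1+z_+)^{d(1-\kappa)}A_z .
\]
The sum in $z$ is controlled by \eqref{levels}.

For the second assertion, both values of $\rho$ are less than $2$. So \eqref{onelevel} implies
\[
\Big(\sum_{[\ell]=m}2^{2\delta(\ell)}a_\ell(g)^2\Big)^{1/2}\lesssim\sum_z2^{-\eta|m-z|}A_z .
\]
We multiply by $(1+m)^\beta\le(1+z_+)^\beta(1+|m-z|)^\beta$, take $p$th powers, and sum in $m$. Since $p\le1$, \eqref{levels} and Plancherel's theorem complete the proof.
\end{proof}

In the next two lemmas $\cR$ is a family of dyadic rectangles whose union $U$ has finite measure. We define
\begin{equation}\label{count}
N_{j,\ell}(x):=\#\big\{R\in\cR\cap\cD_j:\operatorname{dist}(x_i,R_i)\le2^{\ell_i-j_i+1}\text{ for all } i\big\}.
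\end{equation}

\begin{lemma}\label{cover1}
For every $\epsilon>0$,
\[
\int_{\rn}\sup_j\sum_\ell2^{-[\ell]}N_{j,\ell}(x)\prod_{i=1}^k(1+\ell_i)^{-1-\epsilon}\,dx\lesssim_\epsilon|U|.
\]
\end{lemma}

\begin{proof}
For $w\ge0$ on $\rr^{n_i}$ define
\[
\mathcal A_iw(y):=\sup_{l'\in\zz}\ \sum_{l\ge0}(1+l)^{-1-\epsilon}2^{-n_il}\sum_P\operatorname*{ess\,inf}_Pw,
\]
where $P$ runs over the dyadic cubes of side length $2^{-l'}$ with $\operatorname{dist}(y,P)\le2^{l-l'+1}$. We claim that $\Vert\mathcal A_iw\Vert_{L^1}\lesssim\Vert w\Vert_{L^1}$.

Suppose first that $w$ is the indicator of the unit cube. Only $l'\ge0$ contributes. There are $O(2^{n_il})$ cubes in the inner sum, so $\mathcal A_iw\lesssim1$. If $|y|\approx2^h$ is large, then only $l\ge l'+h-C$ contributes, and the inner sum is at most $2^{n_il'}$. Thus $\mathcal A_iw(y)\lesssim(1+h)^{-1-\epsilon}2^{-n_ih}$, which is integrable. By scaling and translation, the claim holds for the indicator of any dyadic cube. For general $w\in L^1$, let $\mathcal P_\lambda$ consist of the maximal dyadic cubes on which $w>\lambda$ almost everywhere. Then
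\[
\mathcal A_iw\le\int_0^\infty\sum_{P\in\mathcal P_\lambda}\mathcal A_i\one_P\,d\lambda,\qquad\sum_{P\in\mathcal P_\lambda}|P|\le|\{w>\lambda\}|,
\]
and the claim follows.

Now let $\mathcal A_i$ act in the $i$th variable. If $R_1\times R'\in\cR$, then $\one_U(y_1,\cdot)=1$ on $R'$ for every $y_1\in R_1$. By induction on the number of factors, the integrand in the lemma is therefore at most $\mathcal A_1\cdots\mathcal A_k\one_U(x)$. It remains to apply the claim $k$ times.
\end{proof}

The second covering lemma plays the role that Journ\'e's lemma \cite{Jo} usually plays in product theory. For a dyadic rectangle $R$ and an integer $L\ge1$, let $R^{(L)}$ be the dyadic rectangle that contains $R$ and has all sides $2^L$ times as long.

\begin{lemma}\label{cover2}
Let $\mathcal F_L:=\{R\in\cR:|U\cap R^{(L)}|\le2^L|R|/(2k)\}$. Then
\[
\sum_{R\in\mathcal F_L}|R|\le2L^k|U|.
\]
\end{lemma}

\begin{proof}
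Divide $\mathcal F_L$ into $L^k$ classes, according to the residue modulo $L$ of the index $j$ with $R\in\cD_j$. Fix one class. For $R$ in this class, let $V_i$ be the union of the sets $R\cap R'$, where $R'$ is in the class and $R'_i\supsetneq R_i$. For such $R'$ we have $R_i'\supset R_i^{(L)}$. So $V_i$ is a product whose $i$th factor is $R_i$, and replacing this factor by $R_i^{(L)}$ gives a subset of $U\cap R^{(L)}$. It follows that
\[
|V_i|\le2^{-L}|U\cap R^{(L)}|\le|R|/(2k).
\]
Thus $E_R:=R\setminus\bigcup_iV_i$ has measure at least $|R|/2$. If two distinct rectangles $R,R'$ of the class meet, then after possibly exchanging them we have $R_i\subsetneq R'_i$ for some $i$, and so $E_R\cap R'=\emptyset$. Hence the sets $E_R$ are disjoint subsets of $U$.
\end{proof}

\section{Proof of Theorem \ref{mainLp}}\label{proofLp}

This section is a product version of the Besov space multiplier theorems of Seeger \cite{Se}. For $n_i=1$ it is close to the $q$-variation theorems of \cite{CRS,Xu}. The localization that we use is familiar from sparse domination; see \cite{BRS}.

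By \eqref{conditions} we can choose $r$ with
\[
|1/p-1/2|<1/r<\min(\kappa,1/2).
\]
Let $\epsilon:=\frac12(1/r-|1/p-1/2|)$, and define $q_1,q_2$ by
\[
\frac1{q_1}=\frac1{\min(p,2)}+\epsilon,\qquad\frac1{q_2}=\frac1{\min(p',2)}+\epsilon .
\]
Then $1<q_1<\min(p,2)$, $1<q_2<\min(p',2)$, and $1/q_1+1/q_2=1+1/r$. The last identity says that $1/r+1/q_1'+1/q_2'=1$. So Plancherel's theorem, H\"older's inequality, and the Hausdorff--Young inequality give
\begin{equation}\label{HY}
\Big|\int(K_{j,\ell}*f)\,\overline g\,\Big|\le\big\Vert\wh{K_{j,\ell}}\big\Vert_{L^r}\Vert f\Vert_{L^{q_1}}\Vert g\Vert_{L^{q_2}}.
\end{equation}

Tile $\rn$ by the rectangles $Q\in\cD_{-\ell}$, which have measure $2^{[\ell]}$. On $Q$, the function $K_{j,\ell}*f$ depends only on the values of $f$ in the concentric dilate $5Q$. Applying \eqref{HY} to $f\one_{5Q}$ and $g\one_Q$, we obtain
\begin{align*}
\Big|\int(K_{j,\ell}*f)\,\overline g\,\Big|&\lesssim\big\Vert\wh{K_{j,\ell}}\big\Vert_{L^r}\sum_Q|Q|^{1+1/r}\inf_Q\cM_{q_1}f\ \inf_Q\cM_{q_2}g\\
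&\le2^{[\ell]/r}\big\Vert\wh{K_{j,\ell}}\big\Vert_{L^r}\int\cM_{q_1}f\ \cM_{q_2}g .
\end{align*}
The last integral does not depend on $\ell$, so for each fixed $j$ we can sum in $\ell$ by Proposition \ref{embedding}(1). Since $\cM$ commutes with the dilations $x\mapsto2^jx$, we conclude that for Schwartz functions $f,g$
\begin{equation}\label{domination}
\Big|\int(K^j*f)\,\overline g\,\Big|\lesssim\cN^1_{(1-\kappa)d}(\sigma)\int\cM_{q_1}f\ \cM_{q_2}g\qquad\text{uniformly in } j.
\end{equation}

Now let $f\in\mathscr S_0$ and let $g$ be a Schwartz function. By \eqref{piece},
\[
\int T_\sigma f\ \overline g=\sum_j\int\big(K^j*(\Theta_j*f)\big)\,\overline{\Theta_j*g},
\]
and the sum is finite. By \eqref{domination} and the inequalities of Cauchy--Schwarz and H\"older, its modulus is at most a constant times
\[
\cN^1_{(1-\kappa)d}(\sigma)\,\big\Vert\{\cM_{q_1}(\Theta_j*f)\}_j\big\Vert_{L^p(\ell^2)}\big\Vert\{\cM_{q_2}(\Theta_j*g)\}_j\big\Vert_{L^{p'}(\ell^2)}.
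\]
By \eqref{FS} and the Littlewood--Paley theorem, the product of the two norms is $\lesssim\Vert f\Vert_{L^p}\Vert g\Vert_{L^{p'}}$. The theorem follows by duality. \qed

\section{Proof of Theorem \ref{mainHp}}\label{proofHp}

We may assume that $\cN^p_\beta(\sigma)=1$. We first reduce to an estimate for atoms, by the stopping argument of Chang and Fefferman \cite{CF}. Let $f\in\mathscr S_0$. For $R\in\cD_j$ put $c_R:=\sup_R|\Theta_j*f|$, and let
\[
S:=\Big(\sum_Rc_R^2\one_R\Big)^{1/2}.
\]
By \eqref{peetre} and \eqref{FS} with $q=p/2$, we have $\Vert S\Vert_{L^p}\lesssim\Vert f\Vert_{H^p}$. For $z\in\zz$ define
\[
\Omega_z:=\{S>2^z\},\qquad\cR_z:=\big\{R:|R\cap\Omega_z|>|R|/2\ge|R\cap\Omega_{z+1}|\big\}.
\]
Each $R$ with $c_R\ne0$ belongs to exactly one $\cR_z$. The union $U_z$ of $\cR_z$ lies in $\{\cM\one_{\Omega_z}>1/2\}$, so $|U_z|\lesssim|\Omega_z|$. Moreover,
\[
\sum_{R\in\cR_z}c_R^2|R|\le2\int_{U_z\setminus\Omega_{z+1}}S^2\lesssim2^{2z}|\Omega_z|.
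\]
By \eqref{piece}, $|\Psi_j*T_\sigma f|\le\sum_z|K^j|*\sum_{R\in\cR_z\cap\cD_j}c_R\one_R$. Since $p\le1$, the next proposition gives
\[
\Vert T_\sigma f\Vert_{H^p}^p\lesssim\sum_z|\Omega_z|^{1-p/2}\big(2^{2z}|\Omega_z|\big)^{p/2}\lesssim\Vert S\Vert_{L^p}^p,
\]
which proves the theorem.

\begin{proposition}
Let $\cR$ be a family of dyadic rectangles whose union $U$ has finite measure. Let $c_R\ge0$ and $F_j:=\sum_{R\in\cR\cap\cD_j}c_R\one_R$. Then
\[
\Big\Vert\Big(\sum_j(|K^j|*F_j)^2\Big)^{1/2}\Big\Vert_{L^p}\lesssim|U|^{1/p-1/2}\Big(\sum_{R\in\cR}c_R^2|R|\Big)^{1/2}.
\]
\end{proposition}

\begin{proof}
Let $\tau:=p/(2-p)$ and $\gamma:=2\beta\tau$. Then $\tau\le1$, $1/\tau=2/p-1$, and the hypothesis on $\beta$ says that $\gamma>\nu$. Define
\[
b_{j,m}:=(1+m)^{-2}+\Big((1+m)^{2\beta}\sum_{[\ell]=m}2^{2\delta(\ell)}2^{m/\tau}\Vert K_{j,\ell}\Vert_{L^2}^2\Big)^{p/2},
\]
and introduce the weights
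\[
\pi_{j,\ell}:=b_{j,[\ell]}\,(1+[\ell])^{-\gamma}\,2^{-2\tau\delta(\ell)}.
\]
Proposition \ref{embedding}(2) gives $\sum_mb_{j,m}\lesssim1$ uniformly in $j$. Consequently,
\begin{equation}\label{weights}
\sum_\ell\big(\pi_{j,\ell}2^{-[\ell]}\big)^{-1/\tau}\Vert K_{j,\ell}\Vert_{L^2}^2\le\sum_mb_{j,m}^{2/p-1/\tau}=\sum_mb_{j,m}\lesssim1 .
\end{equation}

Write $K^j_\ell:=2^{[j]}K_{j,\ell}(2^j\cdot)$, and let $N_{j,\ell}$ be as in \eqref{count}. Only the rectangles counted by $N_{j,\ell}(x)$ contribute to $|K^j_\ell|*F_j(x)$, and each has measure $2^{-[j]}$. By the Cauchy--Schwarz inequality,
\[
(|K^j_\ell|*F_j)^2\le2^{-[j]}N_{j,\ell}\cdot\big(|K^j_\ell|^2*F_j^2\big).
\]
We apply the same inequality to the sum in $\ell$ and use $\tau\le1$. This gives $(|K^j|*F_j)^2\le W^{1/\tau}G_j$, where
\begin{align*}
W&:=\sup_j\sum_\ell\pi_{j,\ell}2^{-[\ell]}N_{j,\ell}^\tau,\\
G_j&:=\sum_\ell\big(\pi_{j,\ell}2^{-[\ell]}\big)^{-1/\tau}2^{-[j]}\,|K^j_\ell|^2*F_j^2 .
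\end{align*}
Since $\Vert K^j_\ell\Vert_{L^2}^2=2^{[j]}\Vert K_{j,\ell}\Vert_{L^2}^2$, \eqref{weights} shows that $\int G_j\lesssim\Vert F_j\Vert_{L^2}^2$. As $p/(2\tau)=1-p/2$, H\"older's inequality yields
\[
\int\Big(\sum_j(|K^j|*F_j)^2\Big)^{p/2}\lesssim\Big(\int W\Big)^{1-p/2}\Big(\sum_{R\in\cR}c_R^2|R|\Big)^{p/2}.
\]
It remains to show that
\begin{equation}\label{goal}
\int_{\rn}W\lesssim|U|.
\end{equation}
Note that $N_{j,\ell}^\tau\le N_{j,\ell}$, because $N_{j,\ell}$ takes integer values.

\smallskip
\emph{The case $\nu=d+1$.} The factor $2^{-2\tau\delta(\ell)}$ decays exponentially in each $\ell_i$ with $i\notin\mathcal I$, and $b_{j,m}\lesssim1$. Hence
\[
\pi_{j,\ell}\lesssim\prod_{i=1}^k(1+\ell_i)^{-\gamma/(d+1)}.
\]
Since $\gamma>d+1$, \eqref{goal} follows from Lemma \ref{cover1}.

\smallskip
\emph{The case $p<1$ and $d+1=k$.} Now $\tau<1$, $\delta=0$, and $\gamma>k-1$. Fix an integer $D>3k/(1-\tau)$. Given $\ell$, write $m:=[\ell]$, define $h\in\nn$ by $2^h\le1+m<2^{h+1}$, and put $L=L_h:=D(h+1)$. Let $Q_{j,\ell}(x)$ be the closed rectangle centered at $x$ with side lengths $6\cdot2^{\ell_i-j_i}$, and set
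\[
\widetilde N_{j,\ell}(x):=2^{[j]}|U\cap Q_{j,\ell}(x)|.
\]
Then
\begin{equation}\label{tildeN}
N_{j,\ell}\le\widetilde N_{j,\ell},\qquad2^{-m}\widetilde N_{j,\ell}\lesssim\cM\one_U .
\end{equation}
We have $W\le W_1+W_2+W_3$, where the three functions are defined like $W$ but retain only the terms with, respectively,
\begin{enumerate}
\item $\min_i\ell_i<L$;
\item $\min_i\ell_i\ge L$ and $\widetilde N_{j,\ell}(x)>2^L/(2k)$;
\item $\min_i\ell_i\ge L$ and $\widetilde N_{j,\ell}(x)\le2^L/(2k)$.
\end{enumerate}

Choose $\epsilon>0$ with $(k-1)(1+\epsilon)<\gamma$. In $W_1$ one coordinate of $\ell$ is $O(\log(2+m))$, and therefore
\[
\pi_{j,\ell}\lesssim(1+m)^{-\gamma}\lesssim\prod_{i=1}^k(1+\ell_i)^{-1-\epsilon}.
\]
Lemma \ref{cover1} gives $\int W_1\lesssim|U|$.

In $W_2$ we have $\widetilde N_{j,\ell}\ge1$ and $\widetilde N_{j,\ell}\gtrsim(1+m)^D$. Let $q_m:=1+1/(1+m)$. Since $2^{-m}\widetilde N_{j,\ell}\ge2^{-m}$, we have $2^{-m}\widetilde N_{j,\ell}\le2(2^{-m}\widetilde N_{j,\ell})^{q_m}$. Thus, by \eqref{tildeN},
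\[
2^{-m}N_{j,\ell}^\tau\le\widetilde N_{j,\ell}^{\,\tau-1}\cdot2^{-m}\widetilde N_{j,\ell}\lesssim(1+m)^{-D(1-\tau)}(\cM\one_U)^{q_m}.
\]
The right side does not depend on $j$. By \eqref{strongmax}, $\int(\cM\one_U)^{q_m}\lesssim(1+m)^{2k}|U|$. There are at most $(1+m)^{k-1}$ indices $\ell$ with $[\ell]=m$, and $\pi_{j,\ell}\lesssim1$. Hence
\[
\int W_2\lesssim|U|\sum_m(1+m)^{3k-1-D(1-\tau)}\lesssim|U|.
\]

Finally, consider a term of $W_3$ and a rectangle $R$ counted by $N_{j,\ell}(x)$. Since $L\le\min_i\ell_i$, we have $R^{(L)}\subset Q_{j,\ell}(x)$. So $R$ belongs to the family $\mathcal F_L$ of Lemma \ref{cover2}. The set of points $x$ at which a given $R\in\cD_j$ is counted has measure $\lesssim2^m|R|$. Also, uniformly in $j$,
\[
\sum_{2^h\le1+[\ell]<2^{h+1}}\pi_{j,\ell}\lesssim2^{-h(\gamma-k+1)}\sum_mb_{j,m}\lesssim2^{-h(\gamma-k+1)}.
\]
We replace the supremum over $j$ by a sum and apply Lemma \ref{cover2}. This gives
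\[
\int W_3\lesssim\sum_{h\ge0}2^{-h(\gamma-k+1)}\sum_{R\in\mathcal F_{L_h}}|R|\lesssim|U|\sum_{h\ge0}2^{-h(\gamma-k+1)}(h+1)^k\lesssim|U|.
\]
Thus \eqref{goal} holds in both cases.
\end{proof}

\section{Proof of Theorem \ref{mainnegative}}\label{proofneg}

As in \cite{GP}, the examples concentrate near points in frequency. For $n_i=1$ the optimality of $(1-\kappa)d$ is due to \cite{GMS}. Giving different spatial scales to different frequencies, as we do for the second assertion, is a device known from one-parameter examples; compare \cite{Se,Park}.

Let $\varphi_i$ and $\widetilde\varphi_i$ be Schwartz functions on $\rr^{n_i}$ with the following properties. The function $\wh{\varphi_i}$ is nonnegative, is supported in $\{|\xi_i|\le1/100\}$, and equals $1$ at the origin. The Fourier transform of $\widetilde\varphi_i$ equals $1$ on that ball and is supported in $\{|\xi_i|\le1/10\}$. Put $\Phi:=\varphi_1\otimes\dots\otimes\varphi_k$. Then $|\Phi(x)|\gtrsim1$ when all $|x_i|\le1$. Fix $\xi^0\in\rn$ with $|\xi^0_i|=1$ for every $i$.

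\subsection{Upper bounds for the Lorentz--Sobolev norms}

For $l\in\nn$, call a function $b$ on $\rr^{n_i}$ an \emph{$l$-bump} if it is supported in a ball of radius $2^{-l}$ and $|\partial^\alpha b|\le C_\alpha2^{l|\alpha|}$ for all $\alpha$. The part of $b$ with frequencies of size $2^{l'}$ has $L^\rho$ norm $\lesssim_M2^{-n_il/\rho}\min(1,2^{-M(l'-l)})$. Summing in $l'\ge0$ and using $s_i>0$, we get
\begin{equation}\label{bump}
\Vert(I-\Delta_i)^{s_i/2}b\Vert_{L^\rho}\lesssim2^{s_il-n_il/\rho},\qquad1\le\rho\le\infty .
\end{equation}

\begin{lemma}\label{upper}
Let $V_h>0$ satisfy $V_{h+1}\le V_h/2$. Suppose that $g=\sum_hg_h$ is a finite sum and that $\Vert g_h\Vert_{L^\rho}\lesssim_\rho A_hV_h^{1/\rho-\kappa}$ for all $1<\rho<\infty$. Then, for $\beta\in\rr$ and $0<q\le\infty$,
\[
\Vert g\Vert_{\Lambda^q_{\kappa,\beta}}\lesssim\big\Vert\{A_h\log^\beta(e+1/V_h)\}_h\big\Vert_{\ell^q}.
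\]
\end{lemma}

\begin{proof}
For any exponents $\rho_h\ge1$ we have
\[
g^*(t)\le\sum_h\frac1t\int_0^tg_h^*\le\sum_ht^{-1/\rho_h}\Vert g_h\Vert_{L^{\rho_h}}.
\]
Take $1/\rho_h=\kappa\pm2\eta$, with $\eta$ small and the sign that is more favorable for the given $t$. Since the logarithm varies slowly,
\[
t^\kappa\log^\beta(e+1/t)\,g^*(t)\lesssim\sum_hA_h\log^\beta(e+1/V_h)\min(V_h/t,t/V_h)^\eta .
\]
The functions $\min(V_h/t,t/V_h)^\eta$ have a bounded sum, and their norms in $L^a(dt/t)$ do not depend on $h$, for any $a>0$. The lemma follows by subadditivity if $q\le1$ and by H\"older's inequality if $q>1$.
\end{proof}

\subsection{Lower bound on $L^p$}

Let $1<p<\infty$. For $h\ge1$ put $m_h:=4^hk\,n_1\cdots n_k$ and
\[
\mathcal L_h:=\{\ell:[\ell]=m_h,\ \ell_i=0\text{ for } i\notin\mathcal I\}.
\]
Then $\#\mathcal L_h\approx m_h^d$. Given a large integer $H$, define
\[
\sigma(\xi):=\sum_{h=1}^Hm_h^{-d}\sum_{\ell\in\mathcal L_h}\wh\Phi\big(2^\ell(\xi-\xi^0)\big).
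\]
This is a smooth function, so $\Vert T_\sigma\Vert_{L^p\to L^p}\ge\sigma(\xi^0)\gtrsim H$.

We have $\sigma_j=0$ unless $|j|_\infty\le1$. For such $j$, the function $\wh\Phi(2^\ell(2^j\xi-\xi^0))\wh\Psi(\xi)$ is a tensor product of $\ell_i$-bumps. By \eqref{bump}, its image under $\Gamma_s$ has the form $2^{s\cdot\ell-[\ell]}\theta_\ell$, with $\theta_\ell$ as in Lemma \ref{jawerth}. On $\mathcal L_h$ we have $s\cdot\ell=\kappa m_h$. So \eqref{jaw2} shows that the $h$th term $g_h$ of $\Gamma_s\sigma_j$ satisfies
\[
\Vert g_h\Vert_{L^\rho}\lesssim m_h^{-d}2^{\kappa m_h}V_h^{1/\rho}=m_h^{-(1-\kappa)d}V_h^{1/\rho-\kappa},\qquad V_h:=m_h^d2^{-m_h}.
\]
Here $V_{h+1}\le V_h/2$ and $\log(e+1/V_h)\approx m_h$. Lemma \ref{upper} gives
\[
\cN^q_\beta(\sigma)\lesssim\big\Vert\{m_h^{\beta-(1-\kappa)d}\}_{h=1}^H\big\Vert_{\ell^q}.
\]
The right side is $O(1)$ if $\beta<(1-\kappa)d$, and it equals $H^{1/q}$ if $\beta=(1-\kappa)d$. Letting $H\to\infty$ proves the first assertion.

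\subsection{Lower bound on $H^p$}\label{exHp}

Let $0<p\le1$. Choose $J\subset\mathcal I$ with $\#J=\nu$, and let
\[
\mathcal L:=\{\ell:\ell_i=0\text{ for } i\notin J\}.
\]
To each $\ell\in\mathcal L$ we attach indices $j(\ell),\mu(\ell)\in\nn^k$ as follows.
\begin{enumerate}
\item[(a)] Suppose that $\nu<k$. Choose $i_0\notin J$ and put $\mu(\ell):=\ell$. Let the $i_0$th coordinates of the $j(\ell)$ be distinct multiples of $10$, and let their other coordinates be $0$.
\item[(b)] Suppose that $\nu=k$, which forces $p=1$. Put $j(\ell):=10\ell$ and $\mu(\ell):=11\ell$.
\end{enumerate}
In both cases $|j(\ell)-j(\ell')|_\infty\ge10$ for $\ell\ne\ell'$.

Let $\phi$ be the tensor product with factors $\varphi_i$ for $i\in J$ and $\widetilde\varphi_i$ for $i\notin J$. Let $\vartheta$ be the tensor product with the opposite choices. With $\omega_\ell:=(1+[\ell])^{-\nu(1/p-1/2)}$, define
\[
\sigma(\xi):=\sum_{\ell\in\mathcal L}\omega_\ell\,2^{-[\ell](1/p-1)}\,\wh\phi\big(2^{\mu(\ell)}(2^{-j(\ell)}\xi-\xi^0)\big).
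\]
The terms have disjoint supports, so $\sigma$ is bounded.

A nonzero $\sigma_j$ involves only one $\ell$, and it equals $\omega_\ell2^{-[\ell](1/p-1)}$ times a tensor product of $\mu_i(\ell)$-bumps. Since $J\subset\mathcal I$, and since $p=1$ in case (b), \eqref{bump} gives
\[
\Vert\Gamma_s\sigma_j\Vert_{L^\rho}\lesssim\omega_\ell\,2^{-[\mu(\ell)](1/\rho-\kappa)}.
\]
By Lemma \ref{upper} with a single term,
\[
\cN^q_\beta(\sigma)\lesssim\sup_\ell\,\omega_\ell(1+[\ell])^\beta<\infty\qquad\text{for }\beta\le\nu(1/p-1/2).
\]

Now let $\mathcal L'\subset\mathcal L$ be finite. Put $\zeta^\ell:=2^{j(\ell)}\xi^0$ and
\[
Z:=\sum_{\ell\in\mathcal L'}(1+[\ell])^{-\nu},\qquad f(x):=\sum_{\ell\in\mathcal L'}(1+[\ell])^{-\nu/2}e^{2\pi ix\cdot\zeta^\ell}\vartheta(x).
\]
Then $f\in\mathscr S_0$. The function $\Psi_j*f$ vanishes unless $|j-j(\ell)|_\infty\le1$ for some $\ell\in\mathcal L'$. In that case $\ell$ is unique, all $j_i\ge-1$, and
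\[
|\Psi_j*f(x)|\lesssim_M(1+[\ell])^{-\nu/2}(1+|x|)^{-M}.
\]
Therefore $\Vert f\Vert_{H^p}\lesssim Z^{1/2}$.

By the choice of $\phi$ and $\vartheta$, in both cases we have
\[
\wh\phi\big(2^{\mu(\ell)}(2^{-j(\ell)}\xi-\xi^0)\big)\,\wh\vartheta(\xi-\zeta^\ell)=\wh\Phi\big(2^\ell(\xi-\zeta^\ell)\big),
\]
while the products belonging to two different indices vanish. Thus $T_\sigma f=\sum_{\ell\in\mathcal L'}u_\ell$, where
\[
u_\ell(x):=(1+[\ell])^{-\nu/p}\,2^{-[\ell]/p}\,e^{2\pi ix\cdot\zeta^\ell}\Phi(2^{-\ell}x).
\]
Since $u_\ell=\Theta_{j(\ell)}*T_\sigma f$, we have $|u_\ell|\lesssim(\sum_j|\Psi_j*T_\sigma f|^2)^{1/2}$ pointwise. The sets
\[
E_\ell:=\{x:2^{\ell_i-1}<|x_i|\le2^{\ell_i}\text{ for all } i\}
\]
are pairwise disjoint and have measure $\approx2^{[\ell]}$. Hence
\[
\Vert T_\sigma f\Vert_{H^p}^p\gtrsim\sum_{\ell\in\mathcal L'}\int_{E_\ell}|u_\ell|^p\gtrsim Z,
\]
and so $\Vert T_\sigma\Vert_{H^p\to H^p}\gtrsim Z^{1/p-1/2}$. As $\mathcal L$ is a copy of $\nn^\nu$, the series $\sum_{\ell\in\mathcal L}(1+[\ell])^{-\nu}$ diverges. So $Z$ can be made arbitrarily large, which proves the second assertion. \qed

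\end{document}
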